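\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\BD}{\mathbb D}
\newcommand{\sD}{\mathcal D}
\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}
\newcommand{\sH}{\mathcal H}
\newcommand{\sL}{\mathcal L}
\newcommand{\sN}{\mathcal N}
\newcommand{\sU}{\mathcal U}
\newcommand{\sW}{\mathcal W}
\newcommand{\sX}{\mathcal X}
\newcommand{\sY}{\mathcal Y}
\newcommand{\eS}{\mathbf S}
\newcommand{\la}{\lambda}
\newcommand{\mat}[1]{\begin{bmatrix}#1\end{bmatrix}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{A linear equation for relaxed commutant lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the Redheffer type description, due to Frazho, ter Horst and Kaashoek, of all contractive interpolants in relaxed commutant lifting. Once the interpolant is fixed, the Redheffer formula is a linear equation for the Schur class parameter. The transfer function of one partial isometry satisfies both this equation and the constraint on the parameter. The same construction yields all parameters that produce the given interpolant.
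\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

The subject of this note is the description of all solutions to the relaxed commutant lifting problem. The problem was introduced by Foias, Frazho and Kaashoek \cite{FFK}, and the description is the main theorem of Frazho, ter Horst and Kaashoek \cite{FHK1}. Our aim is to give a simpler proof.

The data are a contraction $A$ from $\sH$ into $\sH'$, a contraction $T'$ on $\sH'$, and two operators $R$ and $Q$ from $\sH_0$ into $\sH$ such that
\[
T'AR=AQ\quad\text{and}\quad R^*R\le Q^*Q.
\]
For a contraction $C$ put $D_C=(I-C^*C)^{1/2}$, and let $\sD_C$ be the closure of its range. The Sz.-Nagy--Sch\"affer minimal isometric lifting of $T'$ is
\[
V=\mat{T'&0\\ ED_{T'}&S}\quad\text{on}\quad \sH'\oplus H^2(\sD_{T'}),
\]
where $S$ is the forward shift and $E$ sends a vector to the corresponding constant function. A \emph{contractive interpolant} is a contraction $B$ from $\sH$ into $\sH'\oplus H^2(\sD_{T'})$ that has $A$ as its first component and satisfies $VBR=BQ$.

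Let $D_\circ=(Q^*Q-R^*R)^{1/2}$, and put
\[
\sD_\circ=\overline{D_\circ\sH_0},\qquad
\sF=\overline{D_AQ\sH_0},\qquad
\sW=\sD_\circ\oplus\sD_{T'}\oplus\sD_A .
\]
The projections of $\sW$ onto its second and third summands are denoted by $\Pi_{T'}$ and $\Pi_A$. The formula
\[
\omega D_AQh=D_\circ h\oplus D_{T'}ARh\oplus D_ARh,\qquad h\in\sH_0,
\]
defines an isometry $\omega$ from $\sF$ into $\sW$, because the squared norm of the right side is $\|Qh\|^2-\|T'ARh\|^2=\|D_AQh\|^2$. The Schur class $\eS(\sU,\sY)$ consists of the analytic functions on the open unit disk $\BD$ with contractions from $\sU$ to $\sY$ as values. We call $F$ a \emph{parameter} if $F\in\eS(\sD_A,\sW)$ and $F(0)|\sF=\omega$. The main theorem reads as follows.

\begin{theorem}[{\cite[Theorem 0.1]{FHK1}}]\label{main}
For every parameter $F$ the formula
\begin{equation}\label{sols}
Bh=\mat{Ah\\ \Pi_{T'}F(\la)\bigl(I-\la\Pi_AF(\la)\bigr)^{-1}D_Ah},
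\qquad h\in\sH,
\end{equation}
defines a contractive interpolant, and every contractive interpolant is of this form.
\end{theorem}

Extending $\omega$ by zero gives a constant parameter, so the theorem includes the existence of an interpolant. Several parameters may give the same $B$. The second main result of \cite{FHK1} measures this freedom, and we prove it as well.

\begin{theorem}[{\cite[Theorem 0.2]{FHK1}}]\label{second}
Given a contractive interpolant $B$, put
\[
\sG_B=\sD_B\ominus\overline{D_BQ\sH_0},\qquad
\sG_B'=(\sD_\circ\oplus\sD_B)\ominus\overline{\mat{D_\circ\\ D_BR}\sH_0}.
\]
The parameters $F$ satisfying \eqref{sols} are in bijective correspondence with the functions in $\eS(\sG_B,\sG_B')$.
\end{theorem}

The proof in \cite{FHK1} classifies minimal isometric couplings by controllable isometric realizations, settles the case $R^*R=Q^*Q$, and then reduces the general case to that one. Li and Timotin \cite{LT} describe the solutions by couplings and choice sequences. The simplest earlier proof known to us is the one in \cite{FHK2}, for a variant in which $F$ has no $\sD_\circ$-component. It avoids couplings, and rests on an operator-valued theorem on least harmonic majorants, a factorization of positive real functions, and the Cayley transform.

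None of these tools is used here. Write the second component of $B$ as $\Gamma D_A$. After clearing the denominator, \eqref{sols} says that $F$ solves a linear equation with coefficients determined by $\Gamma$. The relation $VBR=BQ$ says that $\omega$ solves \emph{the same equation} on $\sF$. Adding one column to each coefficient makes both of them coisometries. A one-line norm identity, \eqref{key} below, then extends $\omega$ to a partial isometry whose transfer function is the required parameter. Apart from Lemma \ref{transfer}, the whole proof of Theorem \ref{main} is in Section \ref{sec:main}, and it uses no lifting, realization or factorization theorem.

Several ingredients come from earlier work. The passage from $B$ to $\Gamma$ is from \cite{FFK}; see also \cite{FHK3}. When all data are zero, \eqref{sols} is a representation of $H^2$ functions that goes back to Sarason \cite{Sar}. Treating that representation as a linear equation is the idea of the proof in \cite[Section 3]{AHMR}, which follows \cite[Theorem 10.3]{ABK}. There the function is scalar, there is no constraint, and the equation is solved by Leech's theorem. Obtaining a Schur class function from a norm identity is the ``lurking isometry'' method, familiar from the abstract interpolation problem of Katsnelson, Kheifets and Yuditskii (see \cite{Kh}) and from \cite{BT}. Kupin \cite{Ku} placed classical commutant lifting in that scheme. What we add is the observation that the intertwining relation allows $\omega$ to be adjoined to the isometry behind the linear equation, and that the defect spaces of the resulting isometry are $\sG_B$ and $\sG_B'$.

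Three sections follow. Section \ref{sec:transfer} contains a lemma on transfer functions, Section \ref{sec:main} the proof of Theorem \ref{main}, and Section \ref{sec:second} the proof of Theorem \ref{second}.

Finally, we fix some conventions. All spaces are complex Hilbert spaces and all operators are bounded. Each summand of a direct sum is regarded as a subspace of the sum, and $\Pi_\sN$ is the orthogonal projection onto a subspace $\sN$. The letters $S$ and $E$ are used for every Hardy space; note that $EE^*+SS^*=I$. If $\Gamma$ is an operator from $\sU$ into $H^2(\sY)$, then $\Gamma(\la)$ denotes the operator $u\mapsto(\Gamma u)(\la)$ from $\sU$ into $\sY$.

\section{Transfer functions}\label{sec:transfer}

In this section we record a standard computation. Theorem \ref{main} requires it only for a constant $M$.

\begin{lemma}\label{transfer}
Let $\sU$, $\sW$ and $\sX$ be any Hilbert spaces, and let $M\in\eS(\sU\oplus\sX,\sW\oplus\sX)$. For $\la\in\BD$ and $u\in\sU$ the equation
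\begin{equation}\label{loop}
M(\la)\mat{u\\ \la x}=\mat{w\\ x}
\end{equation}
has exactly one solution $w\oplus x$, and $F(\la)u=w$ defines a function $F\in\eS(\sU,\sW)$. If $\Gamma$, $\Gamma'$, $\Delta$ are operators from $\sU$, $\sW$, $\sX$, respectively, into $H^2(\sY)$ such that
\[
\mat{\Gamma'&S\Delta}M(\la)=\mat{\Gamma&\Delta},\qquad\la\in\BD,
\]
then $\Gamma'(\la)F(\la)=\Gamma(\la)$ for all $\la\in\BD$.
\end{lemma}

\begin{proof}
Let $M_{ij}$ be the blocks of $M$. The second row of \eqref{loop} means that
\begin{equation}\label{state}
x=\bigl(I-\la M_{22}(\la)\bigr)^{-1}M_{21}(\la)u,
\end{equation}
and the first row then determines $w$. So $F$ is well defined and analytic. It is contractive because $\|w\|^2+\|x\|^2\le\|u\|^2+|\la|^2\|x\|^2$. Multiplying \eqref{loop} by $\mat{\Gamma'&S\Delta}$ gives
\begin{equation}\label{divide}
\Gamma u-\Gamma'w=(S-\la I)\Delta x,
\end{equation}
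and the function on the right vanishes at the point $\la$.
\end{proof}

We call $F$ the \emph{transfer function} of $M$.

\section{Proof of the main theorem}\label{sec:main}

An operator $B$ with components $A$ and $B_2$ is a contraction exactly when $\|B_2h\|\le\|D_Ah\|$ for all $h\in\sH$, that is, when
\begin{equation}\label{BGamma}
B=\mat{A\\ \Gamma D_A}\quad\text{for a contraction}\quad
\Gamma:\sD_A\to H^2(\sD_{T'}).
\end{equation}
For such a $B$ put
\[
\Gamma'=\mat{0&E&S\Gamma}:\sW\to H^2(\sD_{T'}).
\]
Then $VBRh=AQh\oplus\Gamma'\omega D_AQh$ for $h\in\sH_0$, and $\Gamma'(\la)=\Pi_{T'}+\la\Gamma(\la)\Pi_A$. Consequently, for any $F\in\eS(\sD_A,\sW)$,
\begin{align}
VBR=BQ\quad&\Longleftrightarrow\quad\Gamma'\omega=\Gamma|\sF,\label{lin1}\\
\text{\eqref{sols} holds}\quad&\Longleftrightarrow\quad
\Gamma'(\la)F(\la)=\Gamma(\la)\ \text{ for all }\la\in\BD.\label{lin2}
\end{align}

\begin{proof}[Proof of Theorem \ref{main}]
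The two assertions are treated in turn.

\smallskip\noindent\textbf{Part 1.} Let $F$ be a parameter. For $u\in\sD_A$ consider the analytic functions
\[
v(\la)=\bigl(I-\la\Pi_AF(\la)\bigr)^{-1}u,\qquad y=\Pi_{T'}Fv,\qquad z=\Pi_AFv.
\]
Then $v(\la)=u+\la z(\la)$. With $\|\cdot\|_r$ denoting the quadratic mean over the circle $|\la|=r<1$, we get
\[
\|y\|_r^2+\|z\|_r^2\le\|v\|_r^2=\|u\|^2+r^2\|z\|_r^2 .
\]
Hence $\|y\|_r\le\|u\|$ for all $r<1$. Thus $\Gamma u=y$ defines a contraction into $H^2(\sD_{T'})$, and \eqref{sols} defines an operator $B$ of the form \eqref{BGamma}.

For $f\in\sF$ the function $F(\cdot)f$ has $H^2$ norm at most $\|f\|$, while its constant term $\omega f$ already has norm $\|f\|$. So $F(\la)f=\omega f$ for all $\la$. Restricting the equation in \eqref{lin2} to $\sF$ now gives $\Gamma'\omega=\Gamma|\sF$, and $VBR=BQ$ by \eqref{lin1}.

\smallskip\noindent\textbf{Part 2.} Let $B$ be a contractive interpolant, written as in \eqref{BGamma}. Put $\sX=\sD_{\Gamma^*}$, and let $\Delta:\sX\to H^2(\sD_{T'})$ be the restriction of $D_{\Gamma^*}$. The operators
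\[
L=\mat{\Gamma&\Delta}\quad\text{and}\quad
L'=\mat{\Gamma'&S\Delta}=\mat{0&E&SL},
\]
defined on $\sD_A\oplus\sX$ and $\sW\oplus\sX$, satisfy $LL^*=I$ and $L'L'^*=EE^*+SS^*=I$. By \eqref{lin1} we have $Lf=L'\omega f$ for $f\in\sF$. Therefore
\begin{equation}\label{key}
\|f+L^*g\|^2=\|f\|^2+2\operatorname{Re}\langle Lf,g\rangle+\|g\|^2
=\|\omega f+L'^*g\|^2
\end{equation}
for all $f\in\sF$ and $g\in H^2(\sD_{T'})$. It follows that
\[
\Omega(f+L^*g)=\omega f+L'^*g
\]
defines a unitary operator $\Omega$ from $\sL=\overline{\sF+\operatorname{Im}L^*}$ onto $\sL'=\overline{\omega\sF+\operatorname{Im}L'^*}$. Extend $\Omega$ by zero to a partial isometry $M$ from $\sD_A\oplus\sX$ into $\sW\oplus\sX$, and let $F\in\eS(\sD_A,\sW)$ be the transfer function of $M$.

Since $M(f\oplus0)=\omega f\oplus0$ for $f\in\sF$, equation \eqref{loop} gives $F(\la)f=\omega f$. Thus $F$ is a parameter. Moreover, $M^*L'^*=\Omega^{-1}L'^*=L^*$, that is, $L'M=L$. Lemma \ref{transfer} yields $\Gamma'(\la)F(\la)=\Gamma(\la)$, and \eqref{sols} follows from \eqref{lin2}.
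\end{proof}

The variant in \cite[Theorem 1.1]{FHK2} omits the $\sD_\circ$-components of $F$ and $\omega$, and requires $F(\la)|\sF=\omega$ for all $\la$. The same proof covers it. In Part 1 the constancy of $F(\cdot)f$ is then a hypothesis, and in Part 2 one deletes the first component of the function obtained.

\section{Non-uniqueness of the parameter}\label{sec:second}

In this section we fix a contractive interpolant $B$ and keep the notation of Part 2 above. Put
\[
\sN=(\sD_A\oplus\sX)\ominus\sL,\qquad \sN'=(\sW\oplus\sX)\ominus\sL'.
\]
Instead of extending $\Omega$ by zero, we may take any $G\in\eS(\sN,\sN')$ and form
\[
M_G(\la)=\mat{\Omega&0\\0&G(\la)}:\mat{\sL\\ \sN}\to\mat{\sL'\\ \sN'}.
\]
Extensions of this kind are classical \cite{AG}, and \cite[Section 6]{FHK1} uses them for an isometry defined on a subspace of $\sD_B$. Let $F_G$ be the transfer function of $M_G$. The last paragraph of Part 2 applies unchanged to $M_G(\la)$, so $F_G$ is a parameter satisfying \eqref{sols}. Theorem \ref{second} is contained in the following explicit version.

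\begin{theorem}\label{explicit}
There are unitary operators from $\sG_B$ onto $\sN$ and from $\sG_B'$ onto $\sN'$. The map $G\mapsto F_G$ is a bijection from $\eS(\sN,\sN')$ onto the set of parameters satisfying \eqref{sols}.
\end{theorem}

For surjectivity we need the coisometric realization of de Branges and Rovnyak \cite{dBR}. It follows quickly from Lemma \ref{transfer}, so we include a proof.

\begin{lemma}\label{real}
Every $F\in\eS(\sU,\sW)$ is the transfer function of a constant coisometry.
\end{lemma}

\begin{proof}
Let $T:H^2(\sU)\to H^2(\sW)$ be multiplication by $F$, and let $\Lambda:\sD_{T^*}\to H^2(\sW)$ be the restriction of $D_{T^*}$. Put $K=\mat{TE&\Lambda}$ and $K'=\mat{E&S\Lambda}$. Since $TS=ST$,
\[
KK^*=I-STT^*S^*=K'K'^*.
\]
As $K'$ is injective, $K'^*$ has dense range. Hence $K'^*g\mapsto K^*g$ extends to an isometry from $\sW\oplus\sD_{T^*}$ into $\sU\oplus\sD_{T^*}$. Its adjoint $M$ satisfies $K'M=K$. Since $E(\la)=I$ and $(TE)(\la)=F(\la)$, Lemma \ref{transfer} shows that the transfer function of $M$ is $F$.
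\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
We identify the spaces first, and then prove injectivity and surjectivity.

\smallskip\noindent\textbf{Part 1.} The operator $\Delta$ is injective, and therefore
\begin{equation}\label{dense}
\text{no nonzero vector in $\operatorname{Ker}L$ is orthogonal to $\sD_A$.}
\end{equation}
The projection $P=I-L^*L$ onto $\operatorname{Ker}L$ satisfies
\[
\|PD_Ah\|^2=\|D_Ah\|^2-\|\Gamma D_Ah\|^2=\|D_Bh\|^2,\qquad h\in\sH.
\]
Thus $\kappa D_Bh=PD_Ah$ defines an isometry $\kappa$ from $\sD_B$ into $\operatorname{Ker}L$, which is onto by \eqref{dense}. Since $L'=\mat{0&E&SL}$, the projection onto $\operatorname{Ker}L'$ is $P'=I\oplus0\oplus P$. So $\kappa'(d_\circ\oplus d)=d_\circ\oplus0\oplus\kappa d$ defines a unitary operator from $\sD_\circ\oplus\sD_B$ onto $\operatorname{Ker}L'$. For $h\in\sH_0$ we have
\[
PD_AQh=\kappa D_BQh,\qquad P'\omega D_AQh=\kappa'(D_\circ h\oplus D_BRh).
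\]
Hence $\sN=\operatorname{Ker}L\ominus\overline{P\sF}=\kappa\sG_B$ and $\sN'=\operatorname{Ker}L'\ominus\overline{P'\omega\sF}=\kappa'\sG_B'$.

\smallskip\noindent\textbf{Part 2.} Suppose $F_{G_1}=F_{G_2}$, and let $u\in\sD_A$. The solutions of \eqref{loop} for $M_{G_1}$ and $M_{G_2}$ have the same $w$. By \eqref{divide} and the injectivity of $(S-\la I)\Delta$, they also have the same $x=x(\la)$, which is analytic by \eqref{state}. Subtracting the two equations gives
\[
\bigl(G_1(\la)-G_2(\la)\bigr)\Pi_\sN\bigl(u\oplus\la x(\la)\bigr)=0,\qquad\la\in\BD.
\]
If $G_1\ne G_2$, then the first nonzero Taylor coefficient of $G_1-G_2$ annihilates $\Pi_\sN u$ for every $u\in\sD_A$. This is impossible, because $\Pi_\sN\sD_A$ is dense in $\sN$ by \eqref{dense}.

\smallskip\noindent\textbf{Part 3.} Let $F$ be a parameter satisfying \eqref{sols}. By Lemma \ref{real} it is the transfer function of a coisometry from $\sD_A\oplus\tilde\sX$ onto $\sW\oplus\tilde\sX$, which we partition as
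\[
\tilde M=\mat{C_\circ\\ C\\ Z}:\sD_A\oplus\tilde\sX\to
\mat{\sD_\circ\\ \sD_{T'}\\ \sD_A\oplus\tilde\sX}.
\]
From $CC^*=I$, $ZZ^*=I$ and $ZC^*=0$ we get $CZ^n(CZ^m)^*=\delta_{nm}I$. Hence
\[
(\tilde L\xi)(\la)=\sum_{n=0}^\infty\la^nCZ^n\xi
\]
defines a coisometry $\tilde L=\mat{\tilde\Gamma&\tilde\Delta}$ from $\sD_A\oplus\tilde\sX$ onto $H^2(\sD_{T'})$, and
\begin{equation}\label{tilde}
\mat{0&E&S\tilde L}\tilde M=EC+S\tilde LZ=\tilde L.
\end{equation}
By Lemma \ref{transfer} we have $(\Pi_{T'}+\la\tilde\Gamma(\la)\Pi_A)F(\la)=\tilde\Gamma(\la)$. Solving for $\tilde\Gamma(\la)$ and comparing with \eqref{sols} gives $\tilde\Gamma=\Gamma$. Consequently $\tilde\Delta\tilde\Delta^*=I-\Gamma\Gamma^*=\Delta\Delta^*$, and $\Delta^*g\mapsto\tilde\Delta^*g$ extends to an isometry from $\sX$ into $\tilde\sX$. Identifying $\sX$ with its image, we have $\tilde\sX=\sX\oplus\sX_1$ and $\tilde\Delta=\mat{\Delta&0}$.

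Now \eqref{tilde} says that $\tilde M^*L'^*g=L^*g$ for all $g$. Since $\tilde M\tilde M^*=I$, it follows that $\tilde ML^*g=L'^*g$. For $f\in\sF$ the $\sW$-component of $\tilde Mf$ is $F(0)f=\omega f$. This has norm $\|f\|$, so $\tilde Mf=\omega f$. Thus the contraction $\tilde M$ extends the unitary operator $\Omega:\sL\to\sL'$, and hence
\[
\tilde M=\Omega\oplus N\quad\text{for a contraction}\quad
N:\sN\oplus\sX_1\to\sN'\oplus\sX_1 .
\]
Let $G\in\eS(\sN,\sN')$ be the transfer function of $N$. Given $\la$ and $u$, put $w=F(\la)u$, and take $x\in\sX$ and $x_1\in\sX_1$ with
\[
\tilde M(u\oplus\la x\oplus\la x_1)=w\oplus x\oplus x_1.
\]
The two diagonal blocks $\Omega$ and $N$ give, respectively,
\[
\Omega\Pi_\sL(u\oplus\la x)=\Pi_{\sL'}(w\oplus x),\qquad
G(\la)\Pi_\sN(u\oplus\la x)=\Pi_{\sN'}(w\oplus x).
\]
So $M_G(\la)(u\oplus\la x)=w\oplus x$, which shows that $F=F_G$.
\end{proof}

In classical commutant lifting $R=I$ and $Q$ is an isometry, so $\sG_B'=\{0\}$ for every $B$. As observed in \cite{FHK1}, the parameter in \eqref{sols} is then unique. It is therefore the one constructed in Section \ref{sec:main}.

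\end{document}
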